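\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Z}{\mathbb{Z}}

\title{Keeping Pace with a Tour:\\ A Short Proof that One Swap Suffices for Online Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points of a metric space arrive one at a time, and we must keep a cheap
tree that spans them. On each arrival we may add one edge for the new
point and exchange one old edge for another. Gu, Gupta and Kumar proved
that this is enough to stay within a constant factor of the optimal
Steiner tree. How much machinery does their theorem need?

We prove it by a short induction. The algorithm attaches each point to
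its nearest predecessor. Then, with lengths rounded up to powers of two,
it improves the longest tree edge that a swap can improve. We show that,
under a truncated logarithmic weight, the tree is never heavier than a
fixed tour shortcut to the points seen so far. This gives competitive
ratio $4$; the best earlier bound we know is $7.035$. The same induction
gives ratio $O(1+\log m)$ with one swap every $m$ arrivals, and $2+2/s$
with $s$ swaps per arrival.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of online Steiner tree presents points $0,1,2,\ldots$ of a
metric space in order, each with its distances to the earlier points.
After every arrival the algorithm must hold a tree spanning the points
seen so far, and its total length is compared with that of an optimal
Steiner tree on those points. If edges can never be removed, the best
competitive ratio for $n$ points is $\Theta(\log n)$~\cite{IW91}.

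The logarithm disappears if the algorithm may \emph{swap} a tree edge
for a non-tree edge. Megow, Skutella, Verschae and Wiese~\cite{MSVW16}
obtained a constant ratio with a constant number of swaps per arrival on
average. Gu, Gupta and Kumar~\cite{GGK13} then showed that one swap per
arrival is enough in the worst case. Their proof uses a primal-dual
clustering, ranks and virtual ranks, a fractional matching, and an
alternating-path argument. Recently Maharjan, Bhattarai, Sharma and
Kulkarni~\cite{MBSK26} obtained ratio below $7.035$ for a direct swapping
rule, by accounting for a suffix of the execution at each length scale.
\emph{Is there a simple invariant that one swap restores after every
arrival?} We give such an invariant, and it also improves the constant.

\begin{theorem}[Single Swap]
\label{thm:main}
There is a deterministic online algorithm that, on each arrival, adds one
edge and makes at most one swap, and whose spanning tree always costs at
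most $4$ times the optimal Steiner tree on the current points.
\end{theorem}

The algorithm is in Section~\ref{sec:alg} and its analysis is in
Section~\ref{sec:analysis}. Beyond the triangle inequality, the proof
uses two textbook facts: a spanning tree that no swap improves is
minimum, and a Steiner tree can be turned into a tour of at most twice
its cost.

Gu, Gupta and Kumar also extend their theorem to ratio $2^{O(1/\delta)}$
with one swap every $1/\delta$ arrivals. Our argument covers this
extension, as well as larger budgets.

\begin{theorem}[Other Budgets]
\label{thm:budgets}
Let $m,s\ge1$ be integers. Deterministic online algorithms achieve
\begin{enumerate}
\item[(a)] ratio $37+6\log_2 m$, with at most one swap on every $m$-th
arrival and none on the others;
\item[(b)] ratio $2^{1+1/s}\le 2+2/s$, with at most $s$ swaps on each arrival.
\end{enumerate}
\end{theorem}

Taking $m=\lceil 1/\delta\rceil$ in (a) gives the extension just
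mentioned. The logarithmic dependence on $m$ was first obtained, and
shown to be optimal, in~\cite{MBSK26}, with a separate algorithm. The
same paper reaches ratio $2+\varepsilon$ with
$\lceil 3+4/\varepsilon\rceil$ swaps, where (b) needs
$\lceil 2/\varepsilon\rceil$. We prove Theorem~\ref{thm:budgets} in
Section~\ref{sec:budgets}.

\subsection{The Single-Swap Algorithm: Ingredients and Intuition}

Someone who knew the whole input could fix a short tour of all the
points, and at each time skip those yet to arrive. An arrival then
replaces one edge of this tour by two. We show that an online algorithm
can keep pace with the tour without knowing it.

To do so we measure an edge by its \emph{level}, the logarithm of its
length rounded up. Of the two new tour edges, the shorter is at least as
long as the edge from the new point to its nearest predecessor. The
longer is at least half as long as the edge that was removed. So the tour
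gains at least as many levels as a greedy attachment does, \emph{minus
one}. One swap can recover that one level.

Total level says little about cost, since it treats a saving on a short
edge like a saving on a long one. We therefore count only levels above a
threshold $k$, and make the comparison for every $k$. Improving the
highest improvable edge serves all thresholds at once: for each $k$,
either the swap saves a level above $k$, or the tree is already optimal
for $k$. A weighted sum over $k$ turns levels back into lengths.

\subsubsection{The Algorithm in Brief}

Attach the new point to its nearest predecessor. Then, among the swaps
that replace an edge by one of lower level, perform one that removes an
edge of the highest level.

\subsection{Related Work}

Greedy attachment followed by improving swaps is due to Imase and
Waxman~\cite{IW91}. The sum of logarithms of edge lengths is the
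potential in the amortized analysis of~\cite{GGK13}, and the worst-case
algorithm of that paper also uses geometric scales and serves the highest
scale first. As we recall, the observation that shortcuts of a fixed tour
change little per arrival underlies the result of~\cite{MSVW16} for an
input known in advance. Swaps have also been studied with
deletions~\cite{GK14,MBSK26} and for Steiner forest~\cite{LMST26}.

The closest work is~\cite{MBSK26}, which has the simplest earlier
approach that we know. Its \emph{Primal Core} rule replaces a longest
tree edge that can be shortened by more than a fixed factor $K$; ours is
a rounded variant of this rule. Its analysis also uses a tour, and its
potential for the fully dynamic problem contains a count of long edges
summed over geometric scales, which is essentially our weight $w_k$. We
claim none of these ingredients as new. According to the authors'
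overview, on which our comparison is based, their proof fixes a scale
$x$ and goes back to the last step that improved no edge of length at
least $x$. It cancels the subsequent arrivals against the subsequent
swaps, using an edge-disjoint charging to the tour across the scales
$K^jx$, and then integrates over $x$.

Our contribution is the invariant of Theorem~\ref{thm:inv}, which
compares the tree and the shortcut tour at the same time and under the
same weight. It has no error term, because we round \emph{before}
deciding which swaps count: a tree that no swap improves is then exactly
optimal, rather than optimal up to a factor $K$. The invariant can thus
be checked one arrival at a time, and one triangle inequality takes the
place of the charging argument.

\section{A Single-Swap Algorithm}
\label{sec:alg}

Write $[t]=\{0,1,\ldots,t\}$. Point $0$ is present at the start, and
point $t\ge1$ arrives in \emph{round} $t$. The edge $e=uv$ has length
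$\len(e)=d(u,v)$, and $\cost(F)$ is the total length of a collection $F$
of edges. Let $\opt([n])$ be the cost of an optimal Steiner tree on
$[n]$, which may use any points of the metric space. A \emph{swap}
$(e,f)$ for a spanning tree $T$ consists of edges $e\in T$ and
$f\notin T$ such that $T-e+f$ is a spanning tree.

Logarithms are to base $2$, and $y^+=\max\{y,0\}$. For a function $\phi$
of length, we write $\phi(e)=\phi(\len(e))$ and
$\phi(F)=\sum_{e\in F}\phi(e)$.

\subsection{Levels and the Swap Step}

The \emph{level} of a length $x>0$ is $\ell(x)=\lceil\log x\rceil$, and
$\ell(0)=-\infty$. The tree $T_0$ is the single point $0$. Round $t$
builds $T_t$ from $T_{t-1}$ in two steps.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Attach.} Add a shortest edge $g_t$ between $t$ and $[t-1]$.

\smallskip
\textbf{Swap.} Among the swaps $(e,f)$ for the current tree with
$\ell(f)<\ell(e)$, perform one that maximizes $\ell(e)$. If there is no
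such swap, do nothing.
}}
\end{center}

Ties are broken in any fixed way.

\subsection{Properties of the Swap Step}

For each $k\in\Z$, define the weight
\[
w_k(x)=(\ell(x)-k)^+ .
\]
This is a nondecreasing function of $x$ with nonnegative integer values.
It is used only in the analysis. We need the following standard fact,
whose proof we include for completeness.

\begin{fact}
\label{fact:mst}
For any edge weights $w$, a spanning tree $T$ whose weight no swap
decreases is a minimum spanning tree.
\end{fact}

\begin{proof}
Take a minimum spanning tree $T^*$ sharing the most edges with $T$, and
suppose that $e\in T\setminus T^*$. The path in $T^*$ between the ends of
$e$ has an edge $f$ joining the two components of $T-e$. Then $(e,f)$ is
a swap for $T$, so $w(e)\le w(f)$. Hence $T^*-f+e$ is a minimum spanning
tree sharing more edges with $T$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:swap}
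For every $k$, the swap step either decreases $w_k$ of the tree by at
least $1$, or ends with a minimum spanning tree for $w_k$.
\end{lemma}

\begin{proof}
Suppose some swap $(e',f')$ decreases $w_k$. Then $\ell(f')<\ell(e')$ and
$\ell(e')>k$. So the algorithm performs a swap $(e,f)$ with
$\ell(f)<\ell(e)$ and $\ell(e)\ge\ell(e')>k$, and this gives
$w_k(f)\le w_k(e)-1$. If no swap decreases $w_k$, the tree is minimum by
Fact~\ref{fact:mst}. It stays minimum, because replacing an edge by one
of lower level cannot increase $w_k$.
\end{proof}

\section{Analysis}
\label{sec:analysis}

Fix a round $n$. Doubling an optimal Steiner tree on $[n]$ and
shortcutting an Euler tour gives a cyclic tour $C_n$ of $[n]$ with
\[
\cost(C_n)\le 2\,\opt([n]).
\]
For $t\le n$, let $C_t$ be the tour that visits $[t]$ in the same cyclic
order. In particular, $C_0$ is a loop of length zero and $C_1$ consists
of two copies of an edge. Each $C_t$ contains a spanning tree of $[t]$.
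The analysis rests on the following invariant.

\begin{theorem}
\label{thm:inv}
For all $k\in\Z$ and $0\le t\le n$, we have $w_k(T_t)\le w_k(C_t)$.
\end{theorem}

\subsection{The Tour Argument}

We first show that an arrival costs the tour almost as much as the attach
step costs the tree.

\begin{lemma}
\label{lem:tour}
For all $k\in\Z$ and $1\le t\le n$, we have
$w_k(C_t)\ge w_k(C_{t-1})+w_k(g_t)-1$.
\end{lemma}

\begin{proof}
The tour $C_t$ is obtained from $C_{t-1}$ by replacing an edge $uv$ with
$ut$ and $tv$, where we name the ends so that $d(u,t)\le d(t,v)$. The
choice of $g_t$ gives $w_k(ut)\ge w_k(g_t)$. The triangle inequality
gives $d(u,v)\le 2d(t,v)$, so $w_k(tv)\ge w_k(uv)-1$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Fix $k$ and use induction on $t$. Both sides are zero for $t=0$. For
$t\ge1$, apply Lemma~\ref{lem:swap} to round $t$. If $T_t$ is a minimum
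spanning tree for $w_k$, then $w_k(T_t)\le w_k(C_t)$, since $C_t$
contains a spanning tree and the weights are nonnegative. Otherwise
\[
w_k(T_t)\le w_k(T_{t-1})+w_k(g_t)-1\le w_k(C_{t-1})+w_k(g_t)-1\le w_k(C_t),
\]
by the induction hypothesis and Lemma~\ref{lem:tour}.
\end{proof}

\subsection{Bounding the Cost}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sum_{i\ge1}i\,2^{-i}=2$, every length $x\ge0$ satisfies
\begin{equation}
\label{eq:sum}
\sum_{k\in\Z}2^{k-1}w_k(x)=2^{\ell(x)}\in[x,2x].
\end{equation}
Summing over edges and applying Theorem~\ref{thm:inv}, we get
\[
\cost(T_n)\le\sum_{k\in\Z}2^{k-1}w_k(T_n)\le\sum_{k\in\Z}2^{k-1}w_k(C_n)
\le 2\,\cost(C_n)\le4\,\opt([n]).
\]
The round $n$ was arbitrary, and the algorithm depends on neither $n$ nor
the tour.
\end{proof}

\section{Fewer Swaps, or More}
\label{sec:budgets}

The proof of Theorem~\ref{thm:main} is now complete; this section proves
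Theorem~\ref{thm:budgets}. For part~(a), we attach in every round but run
the swap step only in rounds divisible by $m$. The tree may then fall
behind the tour by only $1/m$ per round, so we give the tour a somewhat
larger weight. The tours $C_t$ are as before.

\subsection{A Modified Tour Argument}

For $k\in\Z$, put $r=2^{k-2}$ and define the nondecreasing functions
\[
h_k(x)=\log(1+x/r),\qquad \psi_k(x)=\bigl(h_k(x)-1/m\bigr)^+ .
\]
If $w_k(x)>0$, then $w_k(x)<\log x+1-k<h_k(x)-1$. Hence, for all $x\ge0$,
\begin{equation}
\label{eq:dom}
w_k(x)\le\bigl(h_k(x)-1\bigr)^+\le\psi_k(x).
\end{equation}

\begin{lemma}
\label{lem:tour-mod}
For all $k\in\Z$ and $1\le t\le n$, we have
$\psi_k(C_t)\ge\psi_k(C_{t-1})+w_k(g_t)-1/m$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:tour}, an edge of length at most $a+b$ is replaced
by edges of lengths $a$ and $b$, where $\len(g_t)\le a\le b$. We have
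\[
\psi_k(a+b)-\psi_k(b)\le h_k(a+b)-h_k(b)
=\log\Bigl(1+\frac{a}{r+b}\Bigr)\le\min\{h_k(a),1\}.
\]
So the weight of the tour grows by at least
\[
\psi_k(a)-\min\{h_k(a),1\}\ge\bigl(h_k(a)-1\bigr)^+-1/m\ge w_k(g_t)-1/m,
\]
where the last step uses~\eqref{eq:dom} and $a\ge\len(g_t)$.
\end{proof}

\subsection{A Modified Cost Bound}

The next lemma plays the role of~\eqref{eq:sum} for the new weights.

\begin{lemma}
\label{lem:sum-mod}
For every $x\ge0$, we have
$\sum_{k\in\Z}2^{k-1}\psi_k(x)\le(18+3\log m)\,x$.
\end{lemma}

\begin{proof}
Assume $x>0$. The $k$-th term is $2r\psi_k(x)$, and $r$ runs over all
integer powers of two. The powers $r\le x$ can be indexed by $i\ge0$ so
that $2^{-i-1}x<r\le2^{-i}x$, and then $\psi_k(x)\le i+2$. They
contribute at most $2x\sum_{i\ge0}(i+2)2^{-i}=12x$. For $r>x$ we use
$h_k(x)\le 3x/(2r)$. It shows that each term is at most $3x$, and that
the term vanishes if $r\ge2mx$. At most $2+\log m$ powers of two lie
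strictly between $x$ and $2mx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budgets}(a)]
Fix $k$ and follow the difference $D_t=w_k(T_t)-\psi_k(C_t)$, starting
from $D_0=0$. By Lemma~\ref{lem:tour-mod}, an arrival and its attach step
raise the difference by at most $1/m$. By Lemma~\ref{lem:swap}
and~\eqref{eq:dom}, a swap step either lowers it by at least $1$ or
leaves it nonpositive. By induction, $D_t\le(t\bmod m)/m<1$ for all
$t\le n$.

We may assume $\cost(T_n)>0$. Let $L$ be the level of a longest edge of
$T_n$. Then $w_k(T_n)=0$ for $k\ge L$. Also $2^{L-1}\le\opt([n])$, as no
distance within $[n]$ exceeds $\opt([n])$. By~\eqref{eq:sum} and
Lemma~\ref{lem:sum-mod},
\begin{align*}
\cost(T_n)&\le\sum_{k<L}2^{k-1}\bigl(\psi_k(C_n)+1\bigr)\\
&\le(18+3\log m)\,\cost(C_n)+2^{L-1}\le(37+6\log m)\,\opt([n]).\qedhere
\end{align*}
\end{proof}

\subsection{Several Swaps per Arrival}

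\begin{proof}[Proof of Theorem~\ref{thm:budgets}(b)]
Let $\beta=2^{1/s}$ and redefine $\ell(x)=\lceil\log_\beta x\rceil$, with
$w_k=(\ell-k)^+$ as before. Run the swap step $s$ times in each round.
Lemma~\ref{lem:swap} holds with the same proof, and no swap step
increases $w_k$. So the $s$ steps either decrease $w_k$ by at least $s$
or end with a minimum spanning tree for $w_k$. Doubling a length now adds
$s$ to its level, so Lemma~\ref{lem:tour} holds with $s$ in place of $1$.
The induction of Theorem~\ref{thm:inv} therefore gives
$w_k(T_n)\le w_k(C_n)$ for all $k$. Finally,
$\sum_k\beta^kw_k(x)=c\,\beta^{\ell(x)}$ with
$c=\sum_{i\ge1}i\beta^{-i}\in(0,\infty)$, and
$x\le\beta^{\ell(x)}\le\beta x$. Hence
\[
\cost(T_n)\le\sum_{e\in T_n}\beta^{\ell(e)}\le\sum_{e\in C_n}\beta^{\ell(e)}
\le 2\beta\,\opt([n]),
\]
and $\beta\le1+1/s$ by convexity of $y\mapsto2^y$ on $[0,1]$.
\end{proof}

\section{Conclusions}

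One swap per arrival suffices because an arrival puts the tree at most
one level further behind a shortcut tour. At every threshold, the same
swap either recovers that level or leaves an optimal tree.

Two questions remain. Our ratio loses a factor $2$ in passing to a tour
and another in rounding. No tree on the arrived points alone can avoid
the first loss, as the leaves of a star show; can a single swap avoid the
second? And is there an equally short invariant when points may also
depart, a setting in which~\cite{MBSK26} obtains constant worst-case
recourse by a considerably longer argument?

\end{document}
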